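\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dt}{d_{\rm top}}
\newcommand{\da}{d_{\rm alg}}

\begin{document}

\title[Degree growth of Blaschke products]{Two-dimensional Blaschke products: degree growth along a line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of the theorem of Pujals and Roeder that the
first dynamical degree of a two-dimensional Blaschke product is the leading
eigenvalue of its matrix of degrees. The proof determines the degree of every
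iterate to within a factor of two.
\end{abstract}

\maketitle

\section{Introduction}

The ergodic theory of a rational map of $\PP^2$ is expected to be governed by
which of two numbers is larger, its topological degree or its first dynamical
degree. (See \cite{GUEDJ}, and the summary of Guedj's conjecture in
\cite[\S 1]{PR}.) The second number is often hard to compute, because common
factors may cancel when the map is iterated. Pujals and Roeder \cite{PR}
computed it for all two-dimensional Blaschke products. The purpose of this note
is to obtain their result from a calculation in one variable.

A one-variable Blaschke product with $d$ factors is a function
\begin{equation}\label{EQN:BP1}
E(t)=\theta\prod_{i=1}^{d}\frac{t-e_i}{1-\overline{e_i}\,t},
\qquad |\theta|=1,\quad |e_i|<1.
\end{equation}
A {\em two-dimensional Blaschke product}, introduced in \cite{PS}, is a map
\begin{equation}\label{EQN:BP2}
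f(z,w)=\big(A(z)B(w),\ C(z)D(w)\big),
\end{equation}
where $A,B,C,D$ are of the form (\ref{EQN:BP1}), with $m,n,p,q\geq 1$ factors
respectively. Its {\em matrix of degrees} is
\[
N=\left[\begin{array}{cc} m & n\\ p & q\end{array}\right],
\]
and $\B_N$ is the set of all such maps with a given $N$. The zeros of $A,B,C,D$
may be repeated, shared, or equal to $0$. When all of them are $0$ and the
constants $\theta$ are $1$, we get the monomial map $(z^mw^n,z^pw^q)$, whose
degree growth is known from \cite{FAVRE}.

Write a rational map $g$ of $\PP^2$ as $[G_1:G_2:G_3]$, where the $G_i$ are
homogeneous of equal degree and have no common factor. That degree is the
{\em algebraic degree} $\da(g)$, and the {\em first dynamical degree} is
\[
\lambda_1(g)=\lim_{k\to\infty}\da(g^k)^{1/k}.
\]
Let $c_+(N)$ be the larger eigenvalue of $N$. For a matrix $M$ with non-negative
entries, let $\|M\|$ be its largest row sum, which is its operator norm for the
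maximum norm on vectors.

\vspace{0.05in}
In \S\ref{SEC:DEGREES} we prove

\begin{thm}\label{THM:MAIN}
For every $f\in\B_N$ and every $k\geq 1$,
\begin{equation}\label{EQN:BOUNDS}
\|N^k\|\ \leq\ \da(f^k)\ \leq\ 2\,\|N^k\|.
\end{equation}
Consequently,
\[
\lambda_1(f)=c_+(N)=\frac{m+q+\sqrt{(m-q)^2+4np}}{2}.
\]
\end{thm}

The formula for $\lambda_1(f)$ is \cite[Thm.~1.2]{PR}. The standing assumption
$\det N>0$ of that paper will not be needed for it.

The proof in \cite{PR} has three stages. The action of $f$ on the homology of the
unit torus $\T^2$ gives $\lambda_1(f)\geq c_+(N)$. For almost every $f$, equality
is obtained by controlling the orbits of collapsed curves, blowing up $\PP^2$,
and computing the action on cohomology. Elimination theory then carries the upper
bound to the remaining $f$.

Here we restrict $f^k$ to a line $w=\zeta z$ with $|\zeta|=1$. On such a line
nothing ever cancels, so the degrees of the two coordinates are multiplied by
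exactly $N$ at each step. All but finitely many of these lines also detect
$\da(f^k)$. This gives both bounds at once, for every $f$.

The closest earlier argument is the first stage of \cite{PR} (Proposition 3.1
there), in which a coordinate of $f^k$ is restricted to $w=1$ or $z=1$ and
recognized as a one-variable Blaschke product. We take that idea from them. What
we add is that a suitable slice gives the upper bound too, so that the other two
stages can be dropped. The discs $t\mapsto(t,\zeta t)$ are a classical tool for
inner functions on the polydisc \cite{RUDIN}, and Scheinker
\cite[\S\S 3, 6]{SCH} compares the degree of a rational inner function with its
degree on them. Slices are used in \cite{STD} to study the iteration of inner
skew products. Following a parameterized line under iteration is also a common
way to calculate degree growth; see, for example, \cite{HALBURD}. No result from
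these works is used below.

In \S\ref{SEC:STANDARD} we prove the two elementary facts that are needed, and in
\S\ref{SEC:DEGREES} we combine them. The proof of Theorem \ref{THM:MAIN} is
complete at that point. In \S\ref{SEC:COMPLEMENTS} we show that all of $\B_N$ is
algebraically stable on $\PP^1\times\PP^1$, and we recover the other theorem of
\cite{PR}, on the generic topological degree.

\section{Two standard facts about degrees}\label{SEC:STANDARD}

Neither lemma in this section is new; proofs are included for completeness.
The degree of a rational function of one variable is its number of poles on
$\PP^1$, counted with multiplicity. Constants have degree $0$.

\begin{lem}\label{LEM:LINE}
Let $g$ be a rational map of $\PP^2$ that is holomorphic near $(0,0)\in\C^2$,
with $g(0,0)\in\C^2$. For all but finitely many $\zeta\in\C$, the rational
functions $u,v$ defined by $(u(t),v(t))=g(t,\zeta t)$ satisfy
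\[
\max(\deg u,\deg v)\ \leq\ \da(g)\ \leq\ \deg u+\deg v.
\]
\end{lem}

\begin{proof}
Write $g=[G_1:G_2:G_3]$ without common factor, in coordinates $[Z:W:T]$ with
$(z,w)=(Z/T,W/T)$, and let $d=\da(g)$. The common zeros of the $G_i$ are the
points of indeterminacy of $g$. They are finite in number and the origin is not
one of them, so all but finitely many of the lines $W=\zeta Z$ avoid them.

On such a line the $G_i$ restrict to binary forms $g_i$ of degree $d$ with no
common zero, and $g_3\not\equiv 0$ because $g(0,0)\in\C^2$. Since $u=g_1/g_3$ and
$v=g_2/g_3$, both have degree at most $d$. At a zero of $g_3$ of order $r$, one of
$g_1,g_2$ is non-zero, so $u$ or $v$ has a pole of order $r$. Summing over the
zeros of $g_3$ gives $d\leq\deg u+\deg v$.
\end{proof}

Let $\I$ be the set of rational functions $u:\PP^1\to\PP^1$ such that
\begin{equation}\label{EQN:INNER}
|u(t)|\leq 1\ \text{ for }|t|\leq 1,
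\qquad
|u(t)|\geq 1\ \text{ for }1\leq|t|\leq\infty.
\end{equation}

\begin{lem}\label{LEM:INNER}
If $u,v\in\I$, then $uv$ and $u\circ v$ are in $\I$, with
\[
\deg(uv)=\deg u+\deg v,\qquad \deg(u\circ v)=\deg u\cdot\deg v.
\]
The function (\ref{EQN:BP1}) is in $\I$ and has degree $d$.
\end{lem}

\begin{proof}
Products and compositions preserve (\ref{EQN:INNER}). The zeros of $u$ and $v$
lie in $|t|<1$ and their poles lie in $|t|>1$. Hence nothing cancels in $uv$, and
the degrees add. Degrees of self-maps of $\PP^1$ always multiply under
composition. Finally, $\I$ contains the constant $\theta$, and it contains each
degree one factor of (\ref{EQN:BP1}) because
$|1-\bar e t|^2-|t-e|^2=(1-|e|^2)(1-|t|^2)$.
\end{proof}

\section{Computation of the dynamical degree}\label{SEC:DEGREES}

We first follow a curve with coordinates in $\I$ under iteration, and then take
that curve to be a line.

Each $f\in\B_N$ is holomorphic near the closed unit bidisc and maps the closed
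bidisc into itself, so the same is true of every $f^k$. In particular, for
$u,v\in\I$ the pair of rational functions $f^k(u(t),v(t))$ is well defined, and
for $|t|\leq 1$ it is found by applying $f$ a total of $k$ times.

\begin{prop}\label{PROP:CURVES}
Let $f\in\B_N$ and $u,v\in\I$, and put $(u_k,v_k)=f^k(u,v)$. Then
$u_k,v_k\in\I$ and
\[
\left[\begin{array}{c}\deg u_k\\ \deg v_k\end{array}\right]
=N^k\left[\begin{array}{c}\deg u\\ \deg v\end{array}\right].
\]
\end{prop}

\begin{proof}
By (\ref{EQN:BP2}) we have $u_1=(A\circ u)(B\circ v)$ and
$v_1=(C\circ u)(D\circ v)$. Lemma \ref{LEM:INNER} shows that these are in $\I$,
with degrees $m\deg u+n\deg v$ and $p\deg u+q\deg v$. Now use induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:MAIN}]
Fix $k$. The unit circle is infinite, so it contains a $\zeta$ for which Lemma
\ref{LEM:LINE} applies to $g=f^k$. The functions $t$ and $\zeta t$ are in $\I$ and
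have degree $1$. By Proposition \ref{PROP:CURVES}, the degrees of the two
coordinates of $f^k(t,\zeta t)$ are the two row sums of $N^k$. Lemma
\ref{LEM:LINE} therefore gives (\ref{EQN:BOUNDS}).

Taking $k$-th roots, we see that $\lambda_1(f)=\lim\|N^k\|^{1/k}$, the spectral
radius of $N$. The eigenvalues of $N$ are real and have positive sum, so this is
$c_+(N)$.
\end{proof}

\begin{rmk}
The geometry behind the proof is as follows. On $\PP^1\times\PP^1$, the map $f$
can be indeterminate only where one coordinate is inside the unit circle and the
other is outside. The line $w=\zeta z$ lies in the forward invariant set
$\{|z|,|w|\leq 1\}\cup\{|z|,|w|\geq 1\}$, which contains no such point. This is
why there is no need to find the collapsed curves or to follow their orbits.
\end{rmk}

\section{Complements}\label{SEC:COMPLEMENTS}

In this section we assume, as in \cite{PR}, that $\det N>0$. The restriction of
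$f$ to $\T^2$ has degree $\det N$ and hence maps onto $\T^2$. Since $\T^2$ is
Zariski dense, $f$ is dominant.

\subsection{A common stable model}

A dominant rational self-map $g$ of a surface is {\em algebraically stable} if
$(g^k)^*=(g^*)^k$ on $H^{1,1}$ for all $k$; see \cite[Thm.~1.14]{DF}. Question 1
of \cite{PR} asks whether a certain toric surface from \cite{FAVRE} makes every
$f\in\B_N$ stable. We do not consider that surface, but $\PP^1\times\PP^1$ has
the desired property. For monomial maps this is known \cite{LIN,LW}.

\begin{cor}\label{COR:STABLE}
Every $f\in\B_N$ is algebraically stable on $\PP^1\times\PP^1$.
\end{cor}

\begin{proof}
Let $M_k$ be the matrix whose $(i,j)$ entry is the degree of the $i$-th coordinate
of $f^k$ in the $j$-th variable. The degree in $z$ of a rational function $R(z,w)$
equals the degree of $R(t,\zeta)$ for all but finitely many $\zeta$, and likewise
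for $w$. Applying Proposition \ref{PROP:CURVES} to $(t,\zeta)$ and $(\zeta,t)$,
for a suitable constant $\zeta$ of modulus one, gives $M_k=N^k$. In the basis
formed by the classes of $\{z={\rm const}\}$ and $\{w={\rm const}\}$, the matrix
of $(f^k)^*$ is the transpose of $M_k$. Hence $(f^k)^*=(f^*)^k$.
\end{proof}

\subsection{Generic topological degree}

Let $\dt(f)$ be the number of preimages of a generic point. The hypothesis of the
next statement holds for an open dense set of full measure in $\B_N$
(parameterized by the zeros and the rotations), so the statement contains
\cite[Thm.~1.3]{PR}.

\begin{prop}\label{PROP:TOP}
If $A$ and $C$ have no common zero, then $\dt(f)=mq+np>\lambda_1(f)$.
\end{prop}

\begin{proof}
Homogenizing each factor, write the coordinates of $f$ as $P_1/Q_1$ and
$P_2/Q_2$, quotients of forms on $\PP^1\times\PP^1$ of bidegrees $(m,n)$ and
$(p,q)$. Let $S_i$ be the finite set $\{P_i=Q_i=0\}$. At a point of $S_1$ the
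coordinate $z$ is a zero or pole of $A$, and at a point of $S_2$ it is a zero or
pole of $C$. Poles are the reflections of zeros in the unit circle, so
$S_1\cap S_2=\emptyset$.

For generic $(s_1,s_2)$, the curve $\Gamma_1=\{P_1=s_1Q_1\}$ therefore misses
$S_2$, and the curve $\Gamma_2=\{P_2=s_2Q_2\}$ misses $S_1$. Thus
$\Gamma_1\cap\Gamma_2$ is the fiber over $(s_1,s_2)$ of the holomorphic map
defined by $f$ off $S_1\cup S_2$. A generic $(s_1,s_2)$ is a regular value, so the
intersection is transverse. By B\'ezout's theorem on $\PP^1\times\PP^1$ it
consists of $mq+np$ points.

Since $\det N>0$, both eigenvalues of $N$ are positive. Theorem \ref{THM:MAIN} then
gives $\lambda_1(f)=c_+(N)<m+q\leq mq+1\leq mq+np$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DF}
J.~Diller and C.~Favre,
{\em Dynamics of bimeromorphic maps of surfaces},
Amer. J. Math. {\bf 123} (2001), 1135--1169.

\bibitem{FAVRE}
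C.~Favre,
{\em Les applications monomiales en deux dimensions},
Michigan Math. J. {\bf 51} (2003), 467--475.

\bibitem{GUEDJ}
V.~Guedj,
{\em Ergodic properties of rational mappings with large topological degree},
Ann. of Math. (2) {\bf 161} (2005), 1589--1607.

\bibitem{HALBURD}
R.~G. Halburd,
{\em Elementary exact calculations of degree growth and entropy for discrete equations},
Proc. R. Soc. A {\bf 473} (2017), 20160831.

\bibitem{LIN}
J.-L. Lin,
{\em Algebraic stability and degree growth of monomial maps and polynomial maps},
arXiv:1007.0253.

\bibitem{LW}
J.-L. Lin and E.~Wulcan,
{\em Stabilization of monomial maps in higher codimension},
arXiv:1206.4925.

\bibitem{PR}
E.~R. Pujals and R.~K.~W. Roeder,
{\em Two-dimensional Blaschke products: degree growth and ergodic consequences},
Indiana Univ. Math. J. {\bf 59} (2010), 301--325; arXiv:0809.2340.

\bibitem{PS}
E.~R. Pujals and M.~Shub,
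{\em Dynamics of two-dimensional Blaschke products},
Ergodic Theory Dynam. Systems {\bf 28} (2008), 575--585.

\bibitem{RUDIN}
W.~Rudin,
{\em Function Theory in Polydiscs},
Benjamin, New York, 1969.

\bibitem{SCH}
D.~Scheinker,
{\em A uniqueness theorem for bounded analytic functions on the polydisc},
arXiv:1012.3412.

\bibitem{STD}
A.~Sola and R.~Tully-Doyle,
{\em Dynamics of low-degree rational inner skew-products on $\T^2$},
arXiv:2109.03437.

\end{thebibliography}

\end{document}
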